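# Matlis duals and the arithmetic rank of cohomologically complete intersections

Claude

*Autonomous unpublished manuscript*

*2020 MSC: 13D45, 14M10, 32F10. Key words: local cohomology, Matlis duality, associated primes, arithmetic rank.*

**Abstract:** We show that in characteristic zero the arithmetic rank of an ideal is not bounded by any function of its cohomological dimension. For every $k$ we construct a complete local Gorenstein domain $R\supseteq\mathbb C$ with an isolated singularity and a prime $I$ of height two with $H^l_I(R)=0$ for $l\neq2$, such that any $k$ non-units of $R$ lie in a common associated prime of the Matlis dual of $H^2_I(R)$. Consequently $\operatorname{ara}(I)\ge k+2$. Section 1 contains the tools, and section 2 the construction.

## 0. Introduction and Motivation

The arithmetic rank $\operatorname{ara}(I)$ of an ideal $I$ in a noetherian ring $R$ is the least number of elements generating $I$ up to radical. Local cohomology gives the lower bound
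$$\operatorname{cd}(I):=\sup\{l\mid H^l_I(R)\neq0\}\le\operatorname{ara}(I).$$
We ask whether any inequality holds in the opposite direction.

Let $(R,\mathfrak m)$ be local and let $D$ be its Matlis dual functor. Suppose that $H^l_I(R)\ne0$ only for $l=h$. For Gorenstein $R$, Hellus and Schenzel [6] call such an ideal a cohomologically complete intersection. Hellus [4] proved that a regular sequence $r_1,\dots,r_h\in I$ generates $I$ up to radical exactly when it is regular on $D(H^h_I(R))$. For $h=1$ the existence of an equation becomes a question of prime avoidance [5]. This criterion is the reason why Hellus and Stückrad [7] studied $\operatorname{Ass}_R D(H^h_I(R))$.

It is known that $\operatorname{ara}(I)$ can exceed $\operatorname{cd}(I)$. There is an example with values $2$ and $1$ in [5]. Reisner's monomial ideal has cohomological dimension $3$ in characteristic zero but needs four equations (Yan [13]).

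In prime characteristic there is no bound at all. The maximal minors of a generic $t\times(t+1)$ matrix generate an ideal with $\operatorname{cd}=2$ (Peskine and Szpiro [11]) and $\operatorname{ara}=t+1$ (Bruns and Schwänzl [2]). This is an effect of the Frobenius map: in characteristic zero the same ideal has $\operatorname{cd}=\operatorname{ara}$. We know of no published family in characteristic zero with bounded cohomological dimension and unbounded arithmetic rank.

Our main result, theorem 2.6, gives such a family under strong hypotheses. The ring is a complete Gorenstein domain with an isolated singularity. The ideal $I$ is a prime of height two which is a complete intersection on the punctured spectrum, and
$$H^l_I(R)\ne0\iff l=2,\qquad\operatorname{ara}(I)>\tfrac1{48}\dim R,$$
with $\dim R$ arbitrarily large. Prime avoidance fails to a corresponding degree: no associated prime of $D(H^2_I(R))$ contains $I$, but any $k$ elements of $\mathfrak m$ lie in one, where $k$ is prescribed in advance. The usual topological lower bound does not detect these examples (remark 2.7 (ii)).

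The obstruction we use is analytic. We construct a set off $V(I)$ through every point of which there are analytic subsets of dimension $>k$ whose boundaries stay in the set and move away from the closed point. Such a set meets the zero locus of any $k$ functions, and the maximum principle then shows that this zero locus minus $V(I)$ is not affine. The idea goes back to the continuity principle of Hartogs; compare the local maximum sets of Słodkowski [12].

The vanishing of local cohomology comes from an affine bundle with affine total space, as in the proof of Sommese's theorem in [8, 7.1]. The closest analytic work is on the recent counterexamples to Griffiths' conjecture on surfaces [3], [9], [10]. In particular, Du and Xie [3] also deform a split bundle to an ample one while retaining an analytic obstruction.

Section 1 provides the general lemmas. In section 2 we carry out the construction, whose key step is lemma 2.3, and prove the theorems.

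## 1. Preliminaries

Varieties are over $\mathbb C$. For a vector bundle $\mathcal F$, the space of lines in $\mathcal F$ is $\mathbb P(\mathcal F)$. We use the same symbol for a bundle, its total space and its pull-backs.

**1.1 Lemma**

Let $p:J\to U$ be a Zariski locally trivial $\mathbb A^1$-bundle over a variety, with $J$ affine. Then $H^i(U,\mathcal F)=0$ for $i\ge2$ and every quasi-coherent $\mathcal F$.

*Proof:* The sequence
$$0\to\mathcal O_U\to p_*\mathcal O_J\to p_*\Omega^1_{J/U}\to0$$
has locally the form $0\to A\to A[x]\to A[x]\,dx\to0$, which is split exact in characteristic zero. Tensoring with $\mathcal F$ gives a resolution of $\mathcal F$ by two direct images of quasi-coherent sheaves on $J$. These are acyclic, since $p$ and $J$ are affine. ∎

**1.2 Lemma**

Let $(R,\mathfrak m)$ be a noetherian local ring and $I\subseteq\mathfrak m$ an ideal with $H^l_I(R)=0$ for $l>2$. For an ideal $\mathfrak a$ the following are equivalent:

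(i) $\mathfrak a$ is contained in no associated prime of $D(H^2_I(R))$.

(ii) $H^2_I(R/\mathfrak a)=0$.

(iii) The scheme $\operatorname{Spec}(R/\mathfrak a)\setminus V(I)$ is affine.

If $\operatorname{ara}(I)\le k+1$, these conditions hold for some $\mathfrak a\subseteq \mathfrak m$ generated by $k$ elements.

*Proof:* The functors $H^l_I$ vanish for $l>2$, so $H^2_I$ is right exact. Hence
$$\operatorname{Hom}_R(R/\mathfrak a,D(H^2_I(R)))=D(H^2_I(R/\mathfrak a)),$$
which gives (i) ⇔ (ii). By right exactness, (ii) says that $H^2_I$ vanishes on all $R/\mathfrak a$-modules. This is (iii), by Serre's criterion. If $\sqrt I=\sqrt{(f_1,\dots,f_{k+1})}$, then (iii) holds for $\mathfrak a=(f_1,\dots,f_k)$. ∎

**1.3 Definition**

A *$j$-disc* in a complex space $M$ consists of

- an affine algebraic set $Z$, all of whose components have dimension $\ge j$;
- a relatively compact open set $\Delta\subseteq Z$, in the classical topology, with a point $o\in\Delta$;
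- a holomorphic map $\varphi:Z\to M$.

Its *centre* is $\varphi(o)$.

Now let $B$ be an abelian variety, $\mathbb T\subseteq\mathbb C$ an open disc, and $M\to B\times\mathbb T$ an affine bundle, that is, a holomorphic torsor under a vector bundle. Write $M_t$ for the part over $t\in\mathbb T$. Fix $j$ and an open set $\mathcal D\subseteq M$. For $O\subseteq M$, let $\Phi_{\mathcal D}(O)$ be the union of $O$ and the centres of all $j$-discs in the fibres $M_t$ with
$$\varphi(\overline\Delta)\subseteq\mathcal D,\qquad\varphi(\partial\Delta)\subseteq O.$$

**1.4 Lemma**

If $O$ is open, so is $\Phi_{\mathcal D}(O)$.

*Proof:* Let $\varphi:Z\to M_{t_0}$ be such a disc, with projection $\beta:Z\to B$. Take a small ball $Q\subseteq B\times\mathbb T$ around $q_0=(0,t_0)$, and pull $M$ back along
$$Z\times Q\to B\times\mathbb T,\qquad(w,(b,t))\mapsto(\beta(w)+b,t).$$
The space $Z\times Q$ is Stein. By Cartan's theorem B the pulled-back torsor is trivial, and its section $\varphi$ over $Z\times\{q_0\}$ extends to a global section $\psi$. By theorem A the underlying vector bundle has global sections $e_i$ forming a basis at $(o,q_0)$.

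For $(q,c)$ near $(q_0,0)$, the maps $\psi(\cdot,q)+\sum c_ie_i(\cdot,q)$ are $j$-discs, each in one fibre. They satisfy the two inclusions by compactness, and their centres fill a neighbourhood of $\varphi(o)$. ∎

**1.5 Lemma**

Let $\varphi$ be a $j$-disc in a complex space, and let $V\supseteq\varphi(\overline\Delta)$ be a smooth open subset of pure dimension $d$. Let $\tau:\tilde V\to V$ be a finite holomorphic map, with $\tilde V$ of pure dimension $d$, and let $f:\tilde V\to\mathbb C^{j-1}$ be holomorphic. Suppose that $\tau(x)=\varphi(o)$ and that $h$ is a holomorphic function on $f^{-1}(f(x))$. Then there is $x'\in\tilde V$ with
$$\tau(x')\in\varphi(\partial\Delta),\qquad f(x')=f(x),\qquad|h(x')|\ge|h(x)|.$$

*Proof:* Consider the reduced space
$$Z'=\{(w,y)\in\varphi^{-1}(V)\times\tilde V\mid\varphi(w)=\tau(y),\ f(y)=f(x)\}.$$
It is locally defined by $d+j-1$ equations, so it has positive dimension at every point. It is finite over $\varphi^{-1}(V)$. Its part over $\overline\Delta$ is therefore compact, and this part contains $(o,x)$. Let $K$ be the subset of this part on which $|h|$ is maximal.

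If $K$ lay over $\Delta$, it would be open in $Z'$ by the maximum principle. It would then be a compact complex space of positive dimension mapping with finite fibres to the affine set $Z$, which is impossible. So $K$ contains a point over $\partial\Delta$. ∎

**1.6 Lemma**

Let $W$ be a smooth projective variety, $\mathcal A$ a very ample line bundle, and $Z\subseteq W$ the zero set of a section $g$ of $\mathcal A^{\oplus l}$. Let $\mathcal Q$ be a bundle of rank two such that $\mathcal Q\otimes\mathcal A$ is globally generated. Then there are

- a projective bundle $W'\to W$ with $\dim W'=2\dim W+2$,
- a globally generated, relatively ample line bundle $\Lambda$ on $W'$ with a section $z_0$, and
- a lifting $Z\subseteq W'$ of $Z$ on which $z_0$ has no zero,

with the following properties.

(i) Every irreducible complete curve in $W'$ not contained in $Z$ satisfies $\deg\Lambda\ge\deg\mathcal A$ and $\deg\Lambda>0$.

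(ii) For each $\beta\in H^0(W,\mathcal Q)$ there is a section of $\mathcal Q\otimes\Lambda$ which equals $z_0\beta$ on $Z$ and whose zero scheme is a projective subbundle of codimension two.

*Proof:* Put $r=l+\dim W+2$. Among $(l+2)\times r$ matrices, the non-surjective ones have codimension $\dim W+1$. By global generation, a general homomorphism
$$(\psi,\sigma):(\mathcal A^{-1})^{\oplus r}\to\mathcal A^{\oplus l}\oplus\mathcal Q$$
is therefore surjective. Set
$$\mathcal F=\ker\big((g,\psi):\mathcal O\oplus(\mathcal A^{-1})^{\oplus r}\to\mathcal A^{\oplus l}\big),\qquad W'=\mathbb P(\mathcal F),\qquad\Lambda=\mathcal O(1).$$
The dual of $\mathcal F$ is globally generated, hence so is $\Lambda$.

The coordinates give sections $z_0$ of $\Lambda$ and $z_1,\dots,z_r$ of $\Lambda\otimes\mathcal A^{-1}$. The set $z_1=\dots=z_r=0$ is the required lifting of $Z$. On a curve not contained in it, some $z_i$ with $i\ge1$ is non-zero, so $\deg\Lambda\ge\deg\mathcal A$. If $\deg\mathcal A=0$, the curve lies in a fibre, where $\Lambda$ is ample. This proves (i).

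For (ii), use the homomorphism $(\beta,\sigma):\mathcal F\to\mathcal Q$. It is surjective, because it is already surjective on $\ker\psi$. ∎

## 2. Results

Throughout this section $k\ge1$ is fixed, and
$$j=k+1,\qquad n=2j,\qquad s=3n,\qquad m=s-j+1.$$

**2.1 Construction**

Let $E$ be an elliptic curve, $\wp:E\to\mathbb P^1$ a non-constant map, and $B=E^n$. For $1\le a\le s$ define
$$\pi_a:B\to\mathbb P^1,\qquad\pi_a(b)=\wp(b_1+ab_2+\dots+a^{n-1}b_n).$$
By the Vandermonde determinant, any $n$ of these maps define a finite map to $(\mathbb P^1)^n$. Let $\pi:B\to B_0:=(\mathbb P^1)^s$ be the map given by all of them.

Let $\mathcal H_a$ be the bundle $\mathcal O(1)$ of the $a$-th factor, with coordinates $x_a,y_a$, and let $\mathcal P=\bigotimes_a\mathcal H_a$. Choose $N\ge1$ such that
$$\mathcal P^{-2n}\otimes\bigotimes_{a\in T}\mathcal H_a^N\quad\text{is nef on }B\text{ whenever }|T|=n.\tag{1}$$
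Put
$$\mathcal N_a=\mathcal P\otimes\mathcal H_a^{-N},\qquad\mathcal M_a=\mathcal P\otimes\mathcal H_a^{-2N}.$$

On $B_0$ we consider homomorphisms
$$\theta:\mathcal O\oplus\bigoplus_{a=1}^s\mathcal N_a^{\oplus2}\to\mathcal P^{\oplus s}.$$
Let $\theta_0$ be zero on $\mathcal O$, and let it map $\mathcal N_a^{\oplus2}$ onto the $a$-th copy of $\mathcal P$ by $(x_a^N,y_a^N)$. Given another homomorphism $\theta'$, put $\mathcal G_t=\ker(\theta_0+t\theta')$.

For $t$ in a small disc $\mathbb T$ around $0$, the map $\theta_0+t\theta'$ is surjective on $\bigoplus\mathcal N_a^{\oplus2}$. So $\mathcal G_t$ is a bundle of rank $s+1$, and projection to $\mathcal O$ gives exact sequences
$$0\to\mathcal V_t\to\mathcal G_t\xrightarrow{\ \varepsilon\ }\mathcal O\to0,\qquad\text{with}\quad\mathcal V_0=\bigoplus_a\mathcal M_a,\quad\mathcal G_0=\mathcal O\oplus\mathcal V_0.$$

**2.2 Lemma**

One can choose $\theta'$ so that the following holds for all small $t\ne0$. For every map $C\to B$ from a smooth connected projective curve, every line subbundle $\lambda\subseteq\mathcal G_t|_C$ satisfies $\deg\lambda\le-\deg\mathcal P|_C$.

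*Proof:* Call $\theta$ good if, at every point of $\pi(B)$ and for every $T$ with $|T|=n-1$, it is injective on $\mathcal O\oplus\bigoplus_{a\in T}\mathcal N_a^{\oplus2}$. This is a Zariski open condition.

The entries of $\theta$ are arbitrary sections of globally generated line bundles. Non-injective $s\times(2n-1)$ matrices have codimension $n+2>\dim B$. Thus a good $\theta$ exists. With $\theta'=\theta-\theta_0$, the map $\theta_0+t\theta'$ is good for all but finitely many $t$.

For such $t$, the bundle $\lambda$ maps non-trivially to $\mathcal N_a^{\oplus2}$ for at least $n$ indices $a$. For each of them, $\deg\lambda\le\deg\mathcal P-N\deg\mathcal H_a$. Average over $n$ of these indices and use (1). ∎

We fix such a $\theta'$. Next we choose a line subbundle of $\mathcal V_t$ over $B$.

Give $\mathbb V=H^0(B_0,\mathcal P)^*$ a hermitian product, and let $\varpi:B\to\mathbb P(\mathbb V)$ be the natural finite map. It induces a metric on $\mathcal P$: if $\ell$ is a linear form on $\mathbb V$ and $\varpi(b)=[v]$, then $\|\ell(b)\|=|\ell(v)|/|v|$. Give $\mathcal H_a$ a metric pulled back from $\mathbb P^1$, and $\mathcal M_a$ the product metric.

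Put $e=2N$. Then each $\mathcal M_a\otimes\mathcal P^e$ is globally generated. By compactness there is $c_0\ge1$ such that each vector in these bundles extends to a global section whose norm is nowhere more than $c_0$ times as large. Let $\ell$ be a unit linear form with $\ell(b)\ne0$, and let $\xi_a\in(\mathcal M_a)_b$. Extending $\xi_a\ell(b)^e$ and dividing by $\ell^e$ gives a section $\tilde\xi_a$ of $\mathcal M_a$ over $\{\ell\ne0\}$ with
$$\tilde\xi_a(b)=\xi_a,\qquad\|\tilde\xi_a\|\le c_0\,\|\ell\|^{-e}\,\|\xi_a\|.\tag{2}$$

For each $T\subseteq\{1,\dots,s\}$ with $|T|=j$, choose a general linear subspace $L_T\subseteq\mathbb V$ of codimension $j+1$. The sets $Z_T=\varpi^{-1}(\mathbb P(L_T))$ have dimension $j-1$ and are pairwise disjoint. Let $\mathcal I_T$ be the ideal sheaf generated by the linear equations of $L_T$. For $\varpi(b)=[v]$ put
$$d_T(b)=\operatorname{dist}(v,L_T)/|v|.$$

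Set $\mu=em(e+1)+1$. Choose $d>0$ so large that $H^1(B,\mathcal V_0\otimes\mathcal P^d)=0$ and that all the sheaves
$$\Big(\prod_{T\not\ni a}\mathcal I_T^\mu\Big)\otimes\mathcal M_a\otimes\mathcal P^d$$
are globally generated. Let $\eta_a$ be a general section of the $a$-th one.

The $j$ sections $\eta_a$ with $a\in T$ come from systems without base points on $Z_T$, so they have no common zero there. Outside $\bigcup Z_T$ the $\eta_a$ have no common zero, because $s>n$. Hence $\eta=(\eta_a)$ vanishes nowhere. Moreover there are $c_1,\delta_0>0$ such that, for all $T$,
$$\max_{a\notin T}\|\eta_a(b)\|\le c_1\,d_T(b)^\mu\max_{a\in T}\|\eta_a(b)\|\qquad\text{if }d_T(b)\le\delta_0.\tag{3}$$

By cohomology and base change, $\eta$ extends to a family of sections of $\mathcal V_t\otimes\mathcal P^d$ over $B$. After shrinking $\mathbb T$, these define line subbundles $\mathcal L=\mathcal P^{-d}\subseteq\mathcal V_t$. Define affine bundles over $B$ by
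$$U_t=\{u\in\mathcal G_t/\mathcal L\mid\varepsilon(u)=1\},\qquad M_t=U_t\times_B\mathcal P^{-1}.$$
The $M_t$ form an affine bundle $M\to B\times\mathbb T$, whose points we write as $(u,z)$.

We have $U_0=\mathcal V_0/\mathcal L$. On it, let $|u|$ be the quotient of the norm $\max_a\|\xi_a\|$. Topologically the family $(U_t)$ is the product $U_0\times\mathbb T$ over $B\times\mathbb T$. We extend $|u|$ to all $U_t$ by such a trivialization.

**2.3 Lemma**

There are constants $c'>c>2$ with the following property. Put
$$O=\{|u|<1,\ 2<\|z\|<c\},\qquad\mathcal D=\{|u|<c',\ 1/c'<\|z\|<c'\}.$$
Then, for all small $t$,
$$\{(u,z)\in M_t\mid|u|\le1,\ \|z\|=1\}\subseteq\Phi_{\mathcal D}^{m+1}(O).$$

*Proof:* The right side is open by lemma 1.4. By compactness it suffices to treat $t=0$. We first make all but $j-1$ coordinates relatively small, one at a time, and then shrink the remaining ones together.

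Let $0<\delta<\min(1,\delta_0)$, and put
$$A=c_0\delta^{-e},\qquad\alpha_i=(2A)^i,\qquad\gamma=c_1\delta^\mu,\qquad\rho=\frac1{4\alpha_m}.$$
By the choice of $\mu$, the number $c_0\rho^{-e}\gamma\alpha_m=4^ec_0\gamma\alpha_m^{e+1}$ is a constant multiple of $\delta$. We may therefore fix $\delta$ such that
$$\gamma\le1,\qquad c_0\rho^{-e}\gamma\alpha_m\le\tfrac14.\tag{4}$$

For $0\le i\le m$, let $Q_i\subseteq M_0$ be the set of points $(u,z)$ with $1\le\|z\|\le\delta^{-i}$ for which there are a representative $\xi\in\mathcal V_0$ of $u$ and a set $\Sigma$ of $s-i$ indices with
$$\|\xi_a\|\le\alpha_i\quad(a\in\Sigma),\qquad\|\xi_a\|\le\gamma\alpha_i\quad(a\notin\Sigma).$$
The set to be covered is $Q_0$. Consider a point of $Q_i$ over $b\in B$, with data $\xi,\Sigma$, and let $\varpi(b)=[v]$.

*Case $i<m$.* We show that the point lies in $Q_{i+1}$ or is the centre of a $j$-disc with boundary in $Q_{i+1}$. Since $|\Sigma|\ge j$, we can choose $T\subseteq\Sigma$ with $|T|=j$.

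Suppose that $d_T(b)>\delta$. Let $L'=L_T+\mathbb Cv$ and $F=\varpi^{-1}(\mathbb P(L'))$. As $F$ is defined by $j$ equations, its components have dimension $\ge n-j=j$. Let $\ell$ be a unit linear form vanishing on $L_T$ and on $L'^\perp$. Then $\|\ell\|=d_T$ on $F$. Take
$$Z=F\cap\{\ell\ne0\},\qquad\Delta=\{\|\ell\|>\delta\},\qquad\varphi=\big([\tilde\xi],\ z\,\ell(b)/\ell\big),$$
with $\tilde\xi$ as in (2). This is a $j$-disc centred at the given point. Each of its boundary points has the form $([\xi'],z')$, over some $b'$, where
$$d_T(b')\le\delta,\qquad1\le\|z'\|\le\delta^{-i-1},\qquad
\|\xi'_a\|\le\begin{cases}A\alpha_i&(a\in\Sigma),\\A\gamma\alpha_i&(a\notin\Sigma).\end{cases}\tag{5}$$
If instead $d_T(b)\le\delta$, the given point itself satisfies (5).

It remains to see that a point satisfying (5) lies in $Q_{i+1}$. Choose $a_0\in T$ with $\|\eta_{a_0}(b')\|$ maximal, and replace $\xi'$ by
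$$\xi'-\frac{\xi'_{a_0}}{\eta_{a_0}(b')}\,\eta(b').$$
This does not change the class modulo $\mathcal L$, and it makes the $a_0$-th coordinate zero. Coordinates in $T$ change by at most $A\alpha_i$. By (3), those outside $T$ change by at most $\gamma A\alpha_i$. So the point lies in $Q_{i+1}$, with index set $\Sigma\setminus\{a_0\}$.

*Case $i=m$.* Now $|\Sigma|=j-1$. Let $F$ be the fibre of $(\pi_a)_{a\in\Sigma}$ through $b$. Its components have dimension $\ge n-j+1>j$. For $a\in\Sigma$, the bundle $\mathcal M_a|_F$ is isometric to $\mathcal P|_F$.

Choose a unit linear form $\ell$ with $\|\ell(b)\|=1$, and put
$$Z=F\cap\{\ell\ne0\},\qquad\Delta=\{\|\ell\|>\rho\}.$$
Extend $\xi_a$ as $\xi_a\,\ell/\ell(b)$ for $a\in\Sigma$, and by (2) for $a\notin\Sigma$. Extend $z$ as $z\,\ell(b)/\ell$. This gives a $j$-disc centred at our point.

On its boundary, the coordinates in $\Sigma$ have norm at most $\rho\alpha_m=1/4$. The others have norm at most $1/4$ by (4). The norm of the last component lies between $4$ and $\delta^{-m}/\rho$. So the boundary lies in $O$ if we take $c=2\delta^{-m}/\rho$.

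On the sets $\overline\Delta$ of all these discs, $|u|$, $\|z\|$ and $\|z\|^{-1}$ are uniformly bounded. Choosing $c'$ large, we obtain $Q_i\subseteq\Phi_{\mathcal D}(Q_{i+1})$ for $i<m$, and $Q_m\subseteq\Phi_{\mathcal D}(O)$. ∎

From now on we fix a small $t\ne0$ for which lemmas 2.2 and 2.3 both hold, and write $\mathcal G=\mathcal G_t$ and $U=U_t$.

**2.4 Lemma**

There are a smooth projective variety $Y$ of dimension $8s+2$, a smooth irreducible subvariety $X\subseteq Y$ of codimension two, and a morphism $\iota:U\to Y\setminus X$, such that:

(i) $H^i(Y,\mathcal O_Y)=0$ for $i>0$.

(ii) Some Zariski locally trivial $\mathbb A^1$-bundle over $Y\setminus X$ has affine total space.

(iii) There is an ample line bundle $\mathcal A$ on $Y$ with $\iota^*\mathcal A\cong\mathcal P^\nu$ for some $\nu>0$.

*Proof:* Apply lemma 1.6 to $\pi(B)\subseteq B_0$, with trivial $\mathcal Q$ and the very ample bundle $\mathcal P^q$ for a large $q\ge3$. We obtain $B_1\to B_0$, a line bundle $\Lambda_1$ with a section $z_0$, and a lifting $\pi(B)\subseteq B_1$. The bundle $\mathcal P_1=\mathcal P\otimes\Lambda_1$ is ample. Put
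$$\mathcal G'=\mathcal G\otimes\Lambda_1^{-1},\qquad\varepsilon'=z_0\varepsilon:\mathcal G'\to\mathcal O.$$
Over $\pi(B)$, the section $z_0$ identifies $(\mathcal G',\varepsilon')$ with $(\mathcal G,\varepsilon)$.

We claim that $\mathcal O_{\mathbb P(\mathcal G')}(1)$ is ample. Let $C\to B_1$ be a map from a smooth projective curve, and $\lambda\subseteq\mathcal G'|_C$ a line subbundle.

- If $C$ maps into $\pi(B)$, a finite cover of $C$ lifts to $B$. Lemma 2.2 then gives $\deg\lambda\le-\deg\mathcal P=-\deg\mathcal P_1$.
- Otherwise $\deg\Lambda_1\ge3\deg\mathcal P$. Since $\lambda\otimes\Lambda_1$ maps non-trivially to $\mathcal O$ or to some $\mathcal N_a$, we get $\deg\lambda\le\deg\mathcal P-\deg\Lambda_1\le-\frac12\deg\mathcal P_1$.

Thus, in additive notation, $\mathcal O(1)-\frac12\mathcal P_1$ is nef. As $\mathcal O(1)+q'\mathcal P_1$ is ample for large $q'$, the claim follows.

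Let $W\to B_1$ be the Grassmann bundle of planes in $\mathcal G'$, with tautological subbundle $\mathcal S$. Its dimension is $(2s+2)+2(s-1)=4s$. Taking preimages of lines defines a morphism
$$\mathbb P_B(\mathcal G/\mathcal L)\to W.$$
Let $Z$ be its image.

Apply lemma 1.6 to $Z\subseteq W$, with $\mathcal Q=\mathcal S^*$ and $\beta=\varepsilon'|_{\mathcal S}$. We obtain $Y\to W$, a line bundle $\Lambda_2$, a lifting $Z\subseteq Y$, and a section $\varepsilon''$ of $\mathcal S^*\otimes\Lambda_2$. Let $X$ be the zero scheme of $\varepsilon''$. It is smooth and irreducible of codimension two.

The variety $U$ is the open subset $\{\varepsilon\ne0\}$ of $\mathbb P_B(\mathcal G/\mathcal L)$, and $\varepsilon''$ agrees with $\varepsilon$ on $Z$. So $U$ maps into $Y\setminus X$, which defines $\iota$. Statement (i) holds because $Y$ is a tower of Grassmann bundles over $(\mathbb P^1)^s$.

For (ii), regard $\varepsilon''$ as a section of the line bundle
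$$\mathcal T=\mathcal O_{\mathbb P(\mathcal G')}(1)\otimes\Lambda_2$$
on $\mathbb P_Y(\mathcal S)$. Its non-vanishing locus $J$ is an $\mathbb A^1$-bundle over $Y\setminus X$. Both factors of $\mathcal T$ are semiample, so $J$ is proper over an affine variety. It therefore suffices to show that $J$ contains no irreducible complete curve $C$.

On such a curve $\mathcal T$ would be trivial, so both factors would have degree zero. By the claim, $C$ would map to a single point of $\mathbb P(\mathcal G')$, say a line $\lambda$ over $x\in B_1$. The image of $C$ in $Y$ would then be a curve, and by lemma 1.6 (i) this curve would lie in $Z$. Since $C\subseteq J$, we have $\varepsilon|_\lambda\ne0$, whereas $\varepsilon$ vanishes on $\mathcal L$. Hence every plane in $Z$ containing $\lambda$ equals $\lambda+\mathcal L_b$ for one of the finitely many $b\in B$ over $x$. This is a contradiction.

For (iii), take $\mathcal A=\Lambda_2\otimes\det\mathcal S^*\otimes\mathcal P_1^{q''}$ with $q''$ large. On $U$, the bundles $\Lambda_1$ and $\Lambda_2$ are trivial, and $\mathcal S$ is an extension of $\mathcal O$ by $\mathcal L=\mathcal P^{-d}$. Thus $\iota^*\mathcal A\cong\mathcal P^{d+q''}$. ∎

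Replace $\mathcal A$ by a high power. We may then assume that $\mathcal A\otimes\omega_Y^{-1}$ is very ample and, by Serre vanishing, Serre duality and (i), that
$$H^i(Y,\mathcal A^q)=0\qquad(0<i<\dim Y,\ q\in\mathbb Z).\tag{6}$$
Let $R_0=\bigoplus_{q\ge0}H^0(Y,\mathcal A^q)$, with irrelevant ideal $\mathfrak m_0$, and let $I_0\subseteq R_0$ be the homogeneous prime of $X$.

**2.5 Theorem**

Let $S$ be any module-finite extension domain of $R_0$, and $\mathfrak n$ a maximal ideal of $S$ over $\mathfrak m_0$. Let $(R,\mathfrak m)$ be $S_{\mathfrak n}$ or its completion, and put $I=I_0R$. Then:

(i) $H^l_I(R)=0$ for $l>2$.

(ii) Any $k$ elements of $\mathfrak m$ lie in a common associated prime of $D(H^2_I(R))$.

(iii) $\operatorname{ara}(I)\ge k+2$.

*Proof:* The morphism $\operatorname{Spec}S\setminus V(I_0S)\to Y\setminus X$ is affine. So (i) follows from lemmas 1.1 and 2.4 (ii) by flat base change. By lemma 1.2, (ii) implies (iii), and by faithful flatness it is enough to prove (ii) for the completion.

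Suppose that $f_1,\dots,f_k\in\mathfrak m$ violate (ii). By lemma 1.2, the scheme $\operatorname{Spec}(R/(f))\setminus V(I)$ is affine. If $g_1,\dots,g_p$ generate $I_0$, there are functions $h_i$ on this scheme with $\sum g_ih_i=1$. Write $h_i=h_{ia}/g_a^q$ where $g_a\ne0$. For $q$ large we can arrange that
$$g_b^qh_{ia}\equiv g_a^qh_{ib},\qquad\sum_ig_ih_{ia}\equiv g_a^q\pmod{(f_1,\dots,f_k)}.$$
These congruences form a finite system of polynomial equations in the $f_i$, the $h_{ia}$ and suitable multipliers.

Let $x_0$ be the point $\mathfrak n$ of $(\operatorname{Spec}S)^{\rm an}$. By Artin's approximation theorem [1], a formal solution of a finite polynomial system over an analytic local algebra is congruent modulo $\mathfrak m$ to a convergent solution. So there are a neighbourhood $\tilde V$ of $x_0$, a holomorphic map $f:\tilde V\to\mathbb C^k$ with $f(x_0)=0$, and holomorphic functions $h_i$ with
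$$\sum g_ih_i=1\qquad\text{on }f^{-1}(0)\setminus V(I_0S).\tag{7}$$

The cone $\mathcal C=(\operatorname{Spec}R_0)^{\rm an}$ is normal, and it is smooth away from its vertex. We may assume that $\tilde V$ is finite and surjective over a neighbourhood $V$ of the vertex, and that $x_0$ is the only point over the vertex.

By lemma 2.4 (iii), the rule $(u,z)\mapsto z^\nu\in\mathcal A^{-1}_{\iota(u)}$, followed by the contraction of the zero section, defines a holomorphic map
$$\kappa:M_t\to\mathcal C.$$
It sends $\{z=0\}$ to the vertex and $\{z\ne0\}$ into $\mathcal C\setminus V(I_0)$. Choose $r_0>0$ such that $\kappa$ maps $\{|u|\le c',\ \|z\|\le c'r_0\}$ into $V$. For $0<r\le r_0$, let $K_r\subseteq\tilde V$ be the preimage of
$$\kappa\big(\{|u|\le1,\ r\le\|z\|\le cr\}\big).$$
These sets are non-empty, compact and disjoint from $V(I_0S)$. They shrink to $x_0$ as $r\to0$.

*Claim.* Let $cr'\le r\le r_0$ and $x\in K_{r'}$, and let $h$ be holomorphic on $f^{-1}(f(x))\setminus V(I_0S)$. Then there is $x'\in K_r$ with $f(x')=f(x)$ and $|h(x')|\ge|h(x)|$.

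To see this, let $x$ lie over $\kappa(u,z)$, with $|u|\le1$ and $\|z\|\le r$. Rescale the last component of the discs of lemma 2.3 by the factor $\|z\|$, and compose them with $\kappa$. The images of the sets $\overline\Delta$ then lie in the manifold $V\setminus V(I_0)$. Since $k=j-1$, we can apply lemma 1.5 to these discs, at most $m+1$ times in succession. This replaces $x$ by a point over some $\kappa(u',z')$ with
$$|u'|<1,\qquad2\|z\|<\|z'\|<c\|z\|,$$
without changing $f$ or decreasing $|h|$. Repeating this until $\|z'\|\ge r$ proves the claim.

Taking $h=0$ gives $f(K_{r'})\subseteq f(K_r)$. Let $r'\to0$. Since $f(K_r)$ is compact and $f(x_0)=0$, we conclude that every $K_r$ contains a zero $x_r$ of $f$. Taking $h=h_i$ now gives
$$|h_i(x_r)|\le\max_{K_{r_0}\cap f^{-1}(0)}|h_i|\qquad(r\le r_0/c).$$
But $g_i(x_r)\to0$ as $r\to0$. This contradicts (7). ∎

**2.6 Theorem**

For every $k\ge1$ there are a complete local Gorenstein domain $(R,\mathfrak m)$ of dimension $48k+51$, with coefficient field $\mathbb C$, and a prime ideal $I\subseteq R$ of height two, such that:

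(i) $R$ and $R/I$ are regular on their punctured spectra.

(ii) $H^l_I(R)\ne0\iff l=2$.

(iii) No associated prime of $D(H^2_I(R))$ contains $I$, but any $k$ elements of $\mathfrak m$ lie in a common associated prime of this module.

(iv) $\operatorname{ara}(I)\ge k+2$.

*Proof:* Let $\tau:\tilde Y\to Y$ be the double cover defined by a general section of $(\mathcal A\otimes\omega_Y^{-1})^2$. By Bertini's theorem, $\tilde Y$ and $\tilde X=\tau^{-1}(X)$ are smooth. They are irreducible, because both covers are branched. Moreover
$$\omega_{\tilde Y}=\tau^*\mathcal A,\qquad\tau_*\mathcal O_{\tilde Y}=\mathcal O_Y\oplus(\omega_Y\otimes\mathcal A^{-1}).$$

By (6) and Serre duality, $H^i(\tilde Y,\tau^*\mathcal A^q)=0$ for $0<i<\dim Y$ and all $q$. Hence
$$S=\bigoplus_{q\ge0}H^0(\tilde Y,\tau^*\mathcal A^q)$$
is Cohen–Macaulay. Its canonical module is $S(1)$, so $S$ is Gorenstein. It is a module-finite extension domain of $R_0$, of dimension $8s+3=48k+51$. The homogeneous prime $\mathfrak p$ of $\tilde X$ has height two and equals $\sqrt{I_0S}$.

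Let $R$ be the completion of $S$ at its irrelevant ideal, and let $I=\mathfrak pR$. The completion of a positively graded domain at its irrelevant ideal is a domain, as one sees from the terms of lowest degree. So $R$ and $R/I$ are domains. Statement (i) follows from the smoothness of $\tilde Y$ and $\tilde X$, since $S$ is excellent.

As $R$ is Cohen–Macaulay, the first non-zero module $H^l_I(R)$ occurs at $l=2$. Since $H^2_I(R/I)=0$, lemma 1.2 gives the first half of (iii). All remaining assertions follow from theorem 2.5, because they depend only on the radical of the ideal. ∎

**2.7 Remarks**

(i) In a noetherian local ring, $\operatorname{ara}(I)\le\dim R$ for every proper ideal. In theorem 2.6 we have $\operatorname{ara}(I)>\frac1{48}\dim R$. Thus even for these ideals the general bound can be improved by at most a constant factor.

(ii) The standard topological lower bound rests on the fact that a variety $U'$ covered by $r$ affine open sets has no constructible cohomology above degree $\dim U'+r-1$. Take $U'=\operatorname{Spec}S\setminus V(\mathfrak p)$. By lemma 2.4 (ii) it carries an $\mathbb A^1$-bundle with affine total space. By the Artin–Grothendieck vanishing theorem [8, 3.1], all its constructible cohomology therefore vanishes above degree $\dim U'+1$. So this bound does not even exclude two equations.

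(iii) For $h\ge2$, the prime $(I,x_1,\dots,x_{h-2})$ of $R[[x_1,\dots,x_{h-2}]]$ is a cohomologically complete intersection of height $h$. Reducing modulo the variables shows that its arithmetic rank is at least $k+2$. Hence the arithmetic rank is unbounded in every height $h\ge2$.

(iv) Our rings are singular. The theorems do not decide whether $\operatorname{ara}$ is bounded in terms of $\operatorname{cd}$ in regular rings of characteristic zero, and they make no assertion about curves in $\mathbb P^3$.
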